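\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb, amsfonts}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cj}[1]{{}^{#1}\hspace{-.11em}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tR}{\widetilde R}
\newcommand{\hE}{\widehat E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The finite groups with large localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite groups have arbitrarily large localizations in the category of groups. A finite group has either only surjective localizations or localizations of every infinite cardinality, and a finite test decides which. The second alternative holds for all non-nilpotent groups, and also for the quaternion group of order $16$, so localizations do not preserve the nilpotency of finite $2$-groups.

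\vspace{4pt}
\noindent{\it MSC:} {\bf 20J15} (20F06, 20D15)
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism of groups $\eta:S\to L$ is {\em closed} if every homomorphism $S\to L$ equals $\varphi\eta$ for exactly one endomorphism $\varphi$ of $L$. These are precisely the maps $S\to\mathcal LS$ given by localization functors $\mathcal L$ on the category of groups \cite[Lemma 2.1]{casacuberta}, and $L$ is called a {\em localization} of $S$. We ask which finite groups have large localizations.

Prze\'zdziecki \cite{large} proved that a finite group $S$ which has no outer automorphisms and satisfies eight further conditions P1--P8 admits closed embeddings into arbitrarily large groups $L$, where $L$ is generated by $S$ and an abelian subgroup and has a large abelian quotient. He verified the conditions for $M_{11}$. In Theorem \ref{thm-embedding} we obtain all his conclusions, in every infinite cardinality, from a single hypothesis which follows at once from his P2 and P5.

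\medskip
\noindent{\bf Property P.} Some non-central element of $S$ is killed by all non-injective endomorphisms of $S$.
\medskip

This property accounts for every non-surjective localization of a finite group. Let $K(S,T)$ be the intersection of the kernels of all homomorphisms $S\to T$. Our main result, Theorem \ref{thm-main}, says that the following are equivalent for a finite group $S$:
\begin{itemize}
\item[(a)] some closed homomorphism $S\to L$ is not surjective;
\item[(b)] $S$ has non-nilpotent localizations of every infinite cardinality;
\item[(c)] some group $T$ with Property P is a retract of $S/K(S,T)$.
\end{itemize}
As $T$ must be a quotient of $S$, condition (c) is a finite test. We show that it holds for {\em every non-nilpotent} finite group, and that every nontrivial finite group with trivial center has closed {\em embeddings} into groups of all infinite cardinalities. For non-nilpotent groups with nontrivial center we prove only that the kernel can be placed in the hypercenter; we do not know whether it can always be made trivial.

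Libman \cite{libman} found the first infinite localizations of finite groups. Arbitrarily large localizations of the non-abelian finite simple groups are due to G\"obel, Rodr\'iguez and Shelah \cite{grs}, under GCH, and to G\"obel and Shelah \cite{gs}. In \cite[Theorem 10.1]{graphs} every infinite cardinality is realized for $M_{23}$.

Among finite nilpotent groups, those of class at most two have only surjective localizations, by the work of Dwyer and Farjoun (see \cite{casacuberta, libman-nilpotent}). Aschbacher \cite{aschbacher} proved surjectivity in class three when the target is finite. Recently Ivanov and Kadantsev \cite{ik} answered Farjoun's questions on nilpotent groups: for each odd prime $p$ they gave a closed embedding of one particular group of order $p^6$ into a countable non-nilpotent group. Their method excludes involutions, and they ask whether all localizations of finite $2$-groups are nilpotent \cite[Question 4]{ik}. Example \ref{ex-quaternion} gives a negative answer.

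Several ideas below come from these papers. A dichotomy for the endomorphisms of $S$ is used in both \cite{large} and \cite{ik}. The use of a rigid, partly divisible abelian group to enlarge the target is from \cite{large}. Our target has the form $RS$, with $R$ a rigid normal subgroup which meets $S$ nontrivially, as in \cite{ik}. There $R$ is a central extension of a monster group. Here it comes from classical small cancellation, which was also used in \cite{grs}.

\section{Small cancellation and nonpositive curvature}

We recall the two tools used in the construction. We write $e$ for the neutral element, $\cj gx$ for $gxg^{-1}$, and $c_g$ for the map $x\mapsto\cj gx$. For amalgams and their trees see \cite{serre}.

An element $g\notin D$ of an amalgam $G_1*_DG_2$ has a normal form $g_1\cdots g_k$, whose {\em syllables} $g_i$ lie alternately in $G_1\smallsetminus D$ and $G_2\smallsetminus D$. Its length is $|g|=k$. It is {\em weakly cyclically reduced} if $k=1$ or $g_kg_1\notin D$. A product is {\em reduced} if the lengths add, and {\em semi-reduced} if syllables may merge where the factors meet, but not into an element of $D$. For a set $\mathcal R$ let $\mathcal R^*$ consist of the weakly cyclically reduced conjugates of the elements of $\mathcal R$ and of their inverses. A {\em piece} is an element $p$ such that two distinct elements of $\mathcal R^*$ have semi-reduced forms $pc$ and $pc'$.

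\begin{theorem}[{\cite[Theorem V.11.2]{ls}}]\label{thm-sc}
Suppose that every $r\in\mathcal R^*$ has $|r|>10$, and that $|p|<|r|/10$ whenever $r=pc$ is semi-reduced and $p$ is a piece. Then every element $w\ne e$ of the normal closure of $\mathcal R$ has a reduced form $w=usv$, where some $r\in\mathcal R^*$ has a reduced form $r=st$ and $|s|>\frac7{10}|r|$.
\end{theorem}

\begin{theorem}\label{thm-cat}
Let $X$ be a simply connected piecewise Euclidean $2$-complex with finitely many isometry types of cells. Suppose that every injective loop in the link of a vertex has length at least $2\pi$. Let a group $G$ act on $X$ by cellular isometries. Then:
\begin{itemize}
\item[(i)] Every finite subgroup of $G$ fixes a point, and the fixed set of every element is convex.
\item[(ii)] An element with roots of arbitrarily high order in $G$ fixes a point.
\end{itemize}
\end{theorem}

\begin{proof}
The space $X$ is complete and CAT(0) \cite[I.7.19, II.5.4, II.5.6]{bh}, so (i) is \cite[II.2.8]{bh}. By \cite{bridson} each $g\in G$ attains the infimum $\tau(g)$ of its displacement function, and the numbers $\tau(g)$ form a discrete set. Since $\tau(g^k)=k\tau(g)$ for $k>0$, this gives (ii).
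\end{proof}

\section{Large rigid abelian groups}

The size of our localizations comes from an abelian subgroup. We obtain it in the standard way from the following special case of a theorem of G\"obel and May.

\begin{theorem}[\cite{gm}]\label{thm-four}
For every infinite cardinal $\kappa$ there is a rational vector space $V$ of dimension $\kappa$, with subspaces $V_1,\dots,V_4$, such that the only linear maps $V\to V$ preserving all the $V_i$ are the scalars.
\end{theorem}

\begin{lemma}\label{lem-rigid}
For every infinite cardinal $\kappa$ and every integer $m>0$ there is a torsion-free abelian group $E$, of rank and cardinality $\kappa$, such that $mE=E$ and every endomorphism of $E$ is multiplication by a rational number.
\end{lemma}

\begin{proof}
Choose distinct primes $q_1,\dots,q_4$ which do not divide $m$. Let $\Lambda_i$ be the $\mathbb Z_{(q_i)}$-module spanned by $V_i$ and a basis of a complement of $V_i$ in $V$. Put $E=\bigcap_i\Lambda_i$; then $mE=E$. Every vector is carried into $\Lambda_i$ by a power of $q_i$, so $E$ spans $V$ and $\mathbb Z_{(q_i)}E=\Lambda_i$. An endomorphism of $E$ therefore extends to a linear map of $V$ which preserves each $\Lambda_i$, and hence each $V_i=\bigcap_jq_i^j\Lambda_i$.
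\end{proof}

\section{Construction of closed embeddings}\label{sec-construction}

Let $S$ be a finite group with Property P. Fix a characteristic, non-central subgroup $N$ of $S$ which is killed by every non-injective endomorphism. The intersection of the kernels of these endomorphisms is one possible choice. Put
$$H=S\rtimes\Aut(S),\qquad D=C_H(N).$$
The subgroups $S$, $N$ and $D$ are normal in $H$. Since $N$ is not central in $S$, we can fix $b\in S\smallsetminus D$. Let $m$ be any positive multiple of $|H|$, let $E$ be as in Lemma \ref{lem-rigid}, and fix $0\neq z\in E$. We use additive notation within $E$. Define
$$\hE=D\times E,\qquad \tG=H*_D\hE .$$
Then $D$ is normal in $\tG$ and $\tG/D=(H/D)*E$.

Let $\tR$ be the preimage of $N$ under the retraction $\tG\to H$ which kills $E$. It is generated by $N$ and the subgroups $\cj hE$ for $h\in H$. Hence {\em $\tR$ centralizes $D$}. Put $n=50$, and for $x_1,\dots,x_n\in E$ let
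$$w(x_1,\dots,x_n)=x_1\cdot\cj bx_2\cdot x_3\cdot\cj bx_4\cdots x_{n-1}\cdot\cj bx_n .$$

\begin{lemma}\label{lem-relators}
There is a set $\mathcal R\subseteq\tR$ of {\em relators}, each of the form $x_1h_1\cdots x_lh_l$ with $l\in\{n,n+1\}$, $h_i\in H\smallsetminus D$ and {\em letters} $x_i\in E\smallsetminus\{0\}$, which has the following properties.
\begin{itemize}
\item[R1.] The list of all letters of all relators, together with their negatives, has no repetitions.
\item[R2.] One relator is $r_0=w(z,2z,\dots,nz)$. In each of the others the letters have sum $0$, and no two letters $x,x'$ satisfy $jx'=(j+1)x$ with $1\le j<n$.
\item[R3.] The group $\tR$ is generated by $E$, $\cj bE$ and $\mathcal R$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with $r_0$ and carry out the following tasks, well ordered in type at most $\kappa$.
\begin{itemize}
\item For each $a\in N\smallsetminus bD$, add a relator $w(x_1,\dots,x_n)\,a$.
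\item For each $h\in H\smallsetminus(D\cup bD)$ and $0\ne x\in E$, add two relators of the form $w(x_1,\dots,x_n)\,\cj hy$, one with $y=y_0$ and one with $y=y_0+x$, for some $y_0\in E$.
\end{itemize}
These words have the required form, because $b^{-1}a$, $b^{-1}h$ and $h$ lie outside $D$.

At each stage fewer than $\kappa$ letters have been used. So we can choose $y_0$ in such a way that $y_0$ and $y_0+x$ are nonzero and, up to sign, differ from each other and from the earlier letters. Given $y$, where $y=0$ in a task of the first kind, put
$$x_i=3^iv\quad(i<n),\qquad x_n=-y-(x_1+\dots+x_{n-1})$$
with $v\in E$ still to be chosen. The coefficients of $v$ here are nonzero, have distinct absolute values, and have no ratio in $(1,2]$. Thus every equality involving some $x_i$ which R1 or R2 forbids has the form $cv=v'$, with $c$ a nonzero integer and $v'\in E$ given. It excludes at most one $v$. There are fewer than $\kappa$ such equalities, so a suitable $v$ exists.

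The group generated by $E$, $\cj bE$ and $\mathcal R$ now contains every $\cj hE$ and the set $N\smallsetminus bD$. If $N\cap bD$ is nonempty, it is a nontrivial coset of $N\cap D=Z(N)$, and then $|N:Z(N)|\ge4$. So $N\smallsetminus bD$ contains more than half of $N$ and generates it. This proves R3.
\end{proof}

Let $M$ be the normal closure of $\mathcal R$ in $\tG$, and define
$$G=\tG/M,\qquad R=\tR/M,\qquad L=RS\subseteq G .$$
Lemma \ref{lem-sc} below shows that $H$ and $\hE$ embed in $G$, and we identify them with their images. Since $G/R=H/N$, the subgroup $L$ is normal in $G$ and
$$L\cap H=S,\qquad R\cap S=N .$$
By R3 we have $R=\langle E,\cj bE\rangle$. We shall prove that the inclusion $S\to L$ is closed.

\section{Properties of the construction}

Let $\mathcal T$ be the tree of the amalgam $\tG$. Its edges are the cosets $gD$, its {\em $H$-vertices} are the cosets $gH$, and its {\em $E$-vertices} are the cosets $g\hE$. The group $D$ acts trivially on $\mathcal T$. A {\em turn} is an ordered pair of distinct edges with a common $E$-vertex. It can be written $(gD,gxD)$ for a unique $x\in E\smallsetminus\{0\}$, its {\em label}. The action of $\tG$ preserves labels, and every turn has stabilizer $D$.

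A relator $r=x_1h_1\cdots x_lh_l$ translates the line $A_r$ which passes through the edges $D,\ x_1D,\ x_1h_1D,\ x_1h_1x_2D,\dots,rD$. We call the lines $gA_r$, for $g\in\tG$, {\em relator lines}.

\begin{lemma}\label{lem-turns}
A turn lies on at most one relator line. The stabilizer of $A_r$ in $\tG$ is $\langle r\rangle D$.
\end{lemma}

\begin{proof}
The turns on $A_r$ have labels $x_1,\dots,x_l$, repeated periodically, in one direction, and labels $-x_i$ in the other. By R1 a given label occurs on at most one $A_r$, and there on a single $\langle r\rangle$-orbit of turns. So if $gA_r$ and $g'A_{r'}$ share a turn, then $r=r'$ and $g^{-1}g'\in\langle r\rangle D$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem-sc}
Let $e\ne w\in M$. There is a relator $r$, of length $2l$ say, such that a normal form of $w$ and a cyclic permutation of $r^{\pm1}$ have, modulo $D$, a common string of more than $l+10$ consecutive syllables. In particular $H$ and $\hE$ embed in $G$, and $M$ acts freely on $\mathcal T$.
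\end{lemma}

\begin{proof}
Modulo $D$, an element of $\mathcal R^*$ is a cyclic permutation of some $r^{\pm1}$ with $r\in\mathcal R$, possibly with one syllable split between the two ends. Suppose that $r',r''\in\mathcal R^*$ have semi-reduced forms $pc$ and $pc'$ with $|p|\ge4$. Modulo $D$ they have the same first three syllables, and the second or the third is a letter up to sign. By R1 this syllable determines $r$, the exponent $\pm1$, and its own position in $r^{\pm1}$. Hence $r'$ and $r''$ are conjugates of the same $r^{\pm1}$, and they are equal modulo $D$.

Write $r''=\cj gr'$. Then $g$ preserves the axis of $r'$ in $\mathcal T$, so $g\in\langle r'\rangle D$ by Lemma \ref{lem-turns}. Since $r'\in\tR$ centralizes $D$, we get $r''=r'$. Thus pieces have length at most $3$, and Theorem \ref{thm-sc} applies. Removing the first and last syllables of $s$ leaves a common string of more than $\frac75l-2>l+10$ syllables.
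\end{proof}

We now build a complex on which $G$ acts; see \cite{martin} for related complexes. For each $H$-vertex $p$ of $\mathcal T$ and each pair $v,v'$ of distinct neighbors of $p$, attach a Euclidean triangle $pvv'$. It has angle $2\pi/3$ at $p$ and angles $\pi/6$ at $v$ and $v'$, and its new side $vv'$, called a {\em chord}, has length $1$. The union of the triangles at $p$ is the {\em block} of $p$. The resulting complex $Y_0$ deformation retracts onto $\mathcal T$, and distinct blocks meet only in $E$-vertices.

For each relator line $A$, the chords joining consecutive $E$-vertices of $A$ form a line. Cone it off to a new vertex $o_A$, using equilateral triangles. Call the result $Y$, and put $X=M\backslash Y$. The group $G$ acts on $X$.

\begin{lemma}\label{lem-complex}
The complex $X$ satisfies the hypotheses of Theorem \ref{thm-cat}.
\end{lemma}

\begin{proof}
An element which stabilizes a simplex of $Y$ other than a vertex $o_A$ fixes a vertex of $\mathcal T$. So $M$ acts freely away from the $o_A$. By Lemmas \ref{lem-turns} and \ref{lem-sc}, the stabilizer of $o_A$ in $M$ is generated by a conjugate of a relator. Thus $X$ is obtained from $X_0=M\backslash Y_0$, whose fundamental group is $M$, by coning off loops which represent the conjugates of the relators. It is therefore simply connected. It has two shapes of triangles.

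The link of a cone point of $X$ is a circle of length at least $n\pi/3$. The other links are the same as in $Y$. At an $H$-vertex the link is a complete graph with edges of length $2\pi/3$, so its injective loops have length at least $2\pi$.

At an $E$-vertex $v$ the blocks contribute disjoint stars to the link, one for each edge of $\mathcal T$ at $v$. Each relator line through $v$ contributes an arc of length $2\pi/3$ between two different stars. By Lemma \ref{lem-turns}, two stars are joined by at most one arc. So an injective loop contains at least three arcs.
\end{proof}

\begin{lemma}\label{lem-subgroups}\leavevmode
\begin{itemize}
\item[(i)] Every finite subgroup of $G$ is conjugate into $H$.
\item[(ii)] $H\cap\cj gH=D$ for $g\in G\smallsetminus H$, and $\hE\cap\cj g\hE=D$ for $g\in G\smallsetminus\hE$.
\item[(iii)] If $g\in G$ and $[g,R]\subseteq D$, then $g\in D$.
\item[(iv)] The image of every homomorphism $\varphi:E\to G$ is conjugate into $E$.
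\end{itemize}
\end{lemma}

\begin{proof}
The point stabilizers of $G$ in $X$ are the images of those of $\tG$ in $Y$. So the $E$-vertices have stabilizers conjugate to $\hE$, the other points of $X_0$ have stabilizers conjugate into $H$, and the points outside $X_0$ have stabilizer $D$. Since all elements of $\hE\smallsetminus D$ have infinite order, (i) follows from Theorem \ref{thm-cat}(i).

Let $y\in G\smallsetminus D$. Its fixed set is a convex subset of $X$ contained in $X_0$. If $y$ has infinite order, this set consists of $E$-vertices, so it has at most one point. If $y$ has finite order, the set contains no $E$-vertex, so it lies in the image of a single block and contains at most one $H$-vertex. This proves (ii).

An element $g$ as in (iii) normalizes $\hE$ and $\cj b\hE$. By (ii) it lies in $\hE\cap\cj b\hE=D$.

In (iv), every element of $\varphi(E)$ fixes a point, by Theorem \ref{thm-cat}(ii) and the equality $mE=E$. If they all have finite order, then their orders divide $m$ by (i), and $\varphi(E)=\varphi(mE)$ is trivial. Otherwise one of them has a single fixed point, which is an $E$-vertex, and the abelian group $\varphi(E)$ fixes it. After conjugation $\varphi(E)\subseteq D\times E$, and the projection to $D$ is trivial because $mE=E$.
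\end{proof}

\begin{lemma}\label{lem-equation}
Let $u$ be a nonzero endomorphism of $E$, and let $k\in G$. If
$$W=u(z)\cdot\cj ku(2z)\cdot u(3z)\cdot\cj ku(4z)\cdots\cj ku(nz)$$
is trivial in $G$, then $u$ is the identity and $k\in\hE b\hE$.
\end{lemma}

\begin{proof}
The map $u$ is injective. If $k\in\hE$ then $W=u(z+2z+\dots+nz)$ is nontrivial, so $k\notin\hE$. Changing $k$ within $\hE k\hE$ only conjugates $W$. We may therefore represent $k$ by an element of $\tG$, still called $k$, of least length among all those which map into this double coset. Its first and last syllables lie in $H$. Hence
$$u(z)\,k\,u(2z)\,k^{-1}\cdots u(nz)\,k^{-1}$$
is a reduced product, and it represents a nontrivial element of $M$. Let $\sigma$ be the string of more than $l+10$ syllables which it shares with a cyclic permutation of $r^{\pm1}$, by Lemma \ref{lem-sc}.

Suppose that $|k|\ge3$. For $j\ge2$, the syllables two places to the left and two places to the right of the displayed syllable $u(jz)$ are mutually inverse elements of $\hE$. By R1 they cannot both lie in $\sigma$. So a displayed syllable $u(jz)$ can occur only among the first two or the last two syllables of $\sigma$. It follows that $k$ or $k^{-1}$ contains more than half of a cyclic permutation of $r^{\pm1}$, modulo $D$. We can then shorten $k$ without changing its image in $G$, which is a contradiction.

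Thus $k\in H\smallsetminus D$, and $\sigma$ contains a string $u(jz)\,k\,u((j+1)z)$ with $j<n$ odd. By R2 we have $r=r_0$. The ratios of cyclically consecutive letters in $r_0$ are $(i+1)/i$ and $1/n$, and in $r_0^{-1}$ they are $i/(i+1)$ and $n$. So our string must match the string $(jz)\,b\,((j+1)z)$ of $r_0$. Hence $u(jz)=jz$, so $u$ is the identity, and $k\in bD$.
\end{proof}

\begin{lemma}\label{lem-dichotomy}
An endomorphism $\varphi$ of $L$ either kills $R$ or agrees on $R$ with $c_g$ for some $g\in G$.
\end{lemma}

\begin{proof}
If $\varphi$ kills $E$, then it kills $R=\langle E,\cj bE\rangle$. Otherwise, by Lemma \ref{lem-subgroups}(iv), we may compose $\varphi$ with a conjugation and assume that it restricts to a nonzero endomorphism $u$ of $E$. Apply $\varphi$ to the relation $r_0=e$. Lemma \ref{lem-equation} shows that $u$ is the identity and that $\varphi(b)=aba'$ with $a,a'\in\hE$. Since $\hE$ centralizes $E$, the maps $\varphi$ and $c_a$ agree on $E$ and on $\cj bE$.
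\end{proof}

\section{Proof of the embedding theorem}

\begin{proposition}\label{prop-exist}
Every homomorphism $f:S\to L$ extends to an endomorphism of $L$. Either $f$ kills $N$, or it extends to an automorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-subgroups}(i) there is $g\in G$ such that $c_gf(S)\subseteq H\cap L=S$. If $f$ is injective, then $c_gf$ is an automorphism of $S$, so it is conjugation by some $h\in H$. Then $c_{g^{-1}h}$ is an automorphism of $L$ which extends $f$. If $f$ is not injective, then $c_gf$ kills $N$, so $f$ factors through $S/N=L/R$.
\end{proof}

\begin{proposition}\label{prop-unique}
An endomorphism $\varphi$ of $L$ is determined by its restriction to $S$.
\end{proposition}

\begin{proof}
If $\varphi$ kills the nontrivial subgroup $N$ of $R$, then it kills $R$ by Lemma \ref{lem-dichotomy}. The claim follows in this case, since $L=RS$.

Otherwise Proposition \ref{prop-exist} allows us to assume that $\varphi$ is the identity on $S$, and we must show that it is the identity on $R$. By Lemma \ref{lem-dichotomy} it agrees on $R$ with some $c_g$. In particular $g$ centralizes $N$. As $\varphi(b)=b$, the maps $c_{gb}$ and $c_{bg}$ agree on $R$. Lemma \ref{lem-subgroups}(iii) gives $g^{-1}bg\in bD\subseteq H\smallsetminus D$, and so $g\in H$ by Lemma \ref{lem-subgroups}(ii). Therefore $g\in C_H(N)=D$, and $D$ centralizes $R$.
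\end{proof}

\begin{theorem}\label{thm-embedding}
Let $S$ be a finite group with Property P. For every infinite cardinal $\kappa$ there is a closed embedding $S\to L$ with the following properties.
\begin{itemize}
\item[(1)] $L$ has cardinality $\kappa$ and is not nilpotent.
\item[(2)] $L$ is generated by $S$ and a torsion-free abelian subgroup $E$.
\item[(3)] For some $0\ne z\in E$ there is an epimorphism $L\to E/\langle z\rangle$ which kills $S$, and $E/\langle z\rangle$ has cardinality $\kappa$.
\item[(4)] Every finite subgroup of $L$ is carried into $S$ by an automorphism of $L$.
\item[(5)] For $N$ and $m$ chosen in advance as in Section \ref{sec-construction}, we have $L=RS$ and $R\cap S=N$, where $R$ is a normal subgroup generated by two $m$-divisible abelian groups.
\end{itemize}
\end{theorem}

\begin{proof}
The inclusion is closed by Propositions \ref{prop-exist} and \ref{prop-unique}. Items (2) and (5), and the cardinality of $L$, follow from the construction, and (4) follows from Lemma \ref{lem-subgroups}(i). The nontrivial group $L/(L\cap D)$ has trivial center by Lemma \ref{lem-subgroups}(iii), so $L$ is not nilpotent. Finally, the retraction $\tG\to E$ which kills $H$ sends each relator into $\langle z\rangle$, by R2. This gives (3).
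\end{proof}

\section{Localizations of arbitrary finite groups}

A homomorphism $A\to B$ and a group $\Omega$ are {\em orthogonal} if the induced map $\Hom(B,\Omega)\to\Hom(A,\Omega)$ is bijective. The groups orthogonal to a given class of homomorphisms are closed under limits, in particular under products, equalizers and intersections. The next lemma applies the usual construction of a reflection.

\begin{lemma}\label{lem-hull}
Let $T\to L_T$ be a closed embedding given by Theorem \ref{thm-embedding}, and let $\mathcal F$ be a finite set of finite groups orthogonal to it. Let $S$ be a finite group, and let $K$ be the intersection of the kernels of all homomorphisms from $S$ to $T$ and to the members of $\mathcal F$. If $T$ is a retract of $S/K$, then there is a closed homomorphism $S\to L$ with kernel $K$ such that $|L|=|L_T|$ and $L_T$ is a retract of $L$.
\end{lemma}

\begin{proof}
Put $\mathcal F'=\mathcal F\cup\{L_T\}$. Let $\mathcal D$ be the class of groups orthogonal to every homomorphism which is orthogonal to all members of $\mathcal F'$. The evaluation map
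$$j:S\to\Pi=L_T^{\Hom(S,T)}\times\prod_{F\in\mathcal F}F^{\Hom(S,F)}$$
has kernel $K$. The group $\Pi$ belongs to $\mathcal D$ and has the cardinality of $L_T$. Let $L\in\mathcal D$ be the intersection of the subgroups of $\Pi$ which belong to $\mathcal D$ and contain $j(S)$.

By Theorem \ref{thm-embedding}(4), every homomorphism from $S$ to a member of $\mathcal F'$ is a coordinate of $j$ followed by an automorphism. So it extends to $L$. The equalizer of two extensions belongs to $\mathcal D$ and contains $j(S)$, so it is all of $L$. Thus $S\to L$ is orthogonal to the members of $\mathcal F'$, and therefore to $L$. In other words, it is closed.

A retraction $S/K\to T$ is given by one coordinate of $j$, so it extends to a homomorphism $L\to L_T$. Its section $T\to S/K\subseteq L$ extends to $L_T\to L$, because $L\in\mathcal D$. The composite $L_T\to L\to L_T$ is the identity on $T$, and hence on $L_T$.
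\end{proof}

For a subgroup $U$ of a finite group $S$, let $N(U,S)$ be the intersection of the kernels of the non-injective homomorphisms $U\to S$. It is characteristic in $U$. Call $U$ {\em active} in $S$ if $N(U,S)$ is not central in $U$. An active subgroup has Property P.

\begin{lemma}\label{lem-active}
Let $T$ have maximal order among the active subgroups of a finite group $S$, and let $\mathcal F$ be the set of subgroups of $S$ which contain no copy of $T$. Then $T$ is a retract of $S$, and the subgroup $K$ defined in Lemma \ref{lem-hull} lies in the hypercenter of $S$.
\end{lemma}

\begin{proof}
Among the endomorphisms of $S$ which are injective on $T$, choose $\theta$ with $U=\theta(S)$ of least order. By this choice, a non-injective homomorphism $U\to S$ is non-injective on $\theta(T)$, so it kills $\theta(N(T,S))$. Therefore $U$ is active. By maximality $U=\theta(T)$, so $T$ is a retract of $S$.

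For $U\subseteq S$ let $K_U$ be the intersection of the kernels of all homomorphisms from $U$ to $T$ and to the members of $\mathcal F$. We show by induction on $|U|$ that $K_U$ is hypercentral in $U$. If $U\in\mathcal F$ or $U\cong T$, then $K_U$ is trivial. Otherwise $|U|>|T|$, so $N(U,S)$ is central in $U$. For each non-injective $\theta:U\to S$, the group $\theta(K_U)\subseteq K_{\theta(U)}$ is hypercentral in $\theta(U)$ by induction. Hence a sufficiently long commutator $[K_U,U,\dots,U]$ lies in $N(U,S)$, and the next one is trivial.
\end{proof}

\begin{lemma}\label{lem-necessary}
Let $S$ be finite and nilpotent. If $\eta:S\to L$ is closed and not surjective, then $\eta(S)$ has an active subgroup.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a localization functor which induces $\eta$. Call $\Omega$ {\em local} if $\Omega\to\mathcal L\Omega$ is an isomorphism. The local groups are those orthogonal to all the maps $A\to\mathcal LA$. A maximal subgroup of a finite nilpotent group is the kernel of an endomorphism with image of prime order. By induction, all subgroups of a finite nilpotent local group are local.

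The group $\bar S=\eta(S)$ is not local, for otherwise $\eta$ would extend to an endomorphism of $L$ with image $\bar S$, and this endomorphism would be the identity. Let $U$ be a non-local subgroup of $\bar S$ of least order, and put $N=N(U,\bar S)$. The map $U\to\mathcal LU$ is closed, and it is injective because $U\subseteq L$. The group $U/N$ embeds in a finite product of subgroups of $\bar S$ smaller than $U$, so it is local. Hence $U\to U/N$ extends to $\mathcal LU$. The kernel $R$ of the extension satisfies
$$\mathcal LU=RU,\qquad R\cap U=N .$$
Suppose that $N$ is central in $U$. We show that $\mathcal LU=U$, which is a contradiction.

Let $C=C_U(R)$, a normal subgroup of $U$. If $C\ne U$, choose $x\in U\smallsetminus C$ which is central modulo $C$. The formula $ru\mapsto r\cdot\cj xu$, for $r\in R$ and $u\in U$, is well defined because $x$ centralizes $N$. It defines an endomorphism of $\mathcal LU$, because $u$ and $\cj xu$ act on $R$ in the same way. This endomorphism agrees with $c_x$ on $U$, so it equals $c_x$. Then $x\in C$, contrary to its choice. Hence $U$ centralizes $R$. For $r\in R$ the map $c_r$ is thus the identity on $U$, and therefore on $\mathcal LU$. So $R$ is central.

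Now $ru\mapsto r^{|U|}$ is an endomorphism of $\mathcal LU$ which kills $U$, so it is trivial. Therefore $\mathcal LU/U$ is abelian of exponent dividing $|U|$. If it were nontrivial, it would map onto a subgroup of $U$ of prime order, and we would obtain a nontrivial endomorphism of $\mathcal LU$ killing $U$. So $\mathcal LU=U$.
\end{proof}

\begin{theorem}\label{thm-main}
For a finite group $S$ the following are equivalent.
\begin{itemize}
\item[(a)] Some closed homomorphism $S\to L$ is not surjective.
\item[(b)] For every infinite cardinal $\kappa$ there is a closed homomorphism $S\to L$ such that $L$ is not nilpotent and both $L$ and its abelianization have cardinality $\kappa$.
\item[(c)] Some finite group $T$ with Property P is a retract of $S/K(S,T)$.
\end{itemize}
If $S$ is not nilpotent, these conditions hold, and the homomorphism in (b) can be chosen with kernel in the hypercenter of $S$. In particular it can be chosen injective if $S$ is nontrivial with trivial center.
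\end{theorem}

\begin{proof}
Lemma \ref{lem-hull}, with $\mathcal F$ empty, and Theorem \ref{thm-embedding} show that (c) implies (b). Clearly (b) implies (a).

Suppose that $S$ is nilpotent and that $\eta:S\to L$ is as in (a). By Lemmas \ref{lem-necessary} and \ref{lem-active}, the group $\eta(S)$ has a retract $T$ with Property P. Every homomorphism $S\to T\subseteq L$ factors through $\eta$, so $\ker\eta\subseteq K(S,T)$. The composite $S\to\eta(S)\to T$ kills $K(S,T)$. So the retraction $\eta(S)\to T$ factors through the quotient $S/K(S,T)$ of $\eta(S)$, and (c) holds.

Now suppose that $S$ is not nilpotent. Let $U$ be a non-nilpotent subgroup of least order. Then $U/N(U,S)$ embeds in a finite product of nilpotent groups, so $N(U,S)$ is not central and $U$ is active. Take $T$ and $\mathcal F$ as in Lemma \ref{lem-active}. Since $T$ is a retract of $S$, condition (c) holds.

Construct $T\to L_T$ by Theorem \ref{thm-embedding}, with $N=N(T,S)$ and with $m$ divisible by $|S|$. Let $F\in\mathcal F$. Every homomorphism $T\to F$ is non-injective, so it kills $N$. Every homomorphism $L_T\to F$ kills $R$, by Theorem \ref{thm-embedding}(5). As $L_T/R=T/N$, the group $F$ is orthogonal to $T\to L_T$. Lemma \ref{lem-hull} now gives a homomorphism as in (b), and its kernel is hypercentral by Lemma \ref{lem-active}.
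\end{proof}

\section{Examples}

We write $Q_k$ and $D_k$ for the generalized quaternion and dihedral groups of order $k$.

\begin{example}
Theorem \ref{thm-embedding} applies to every non-abelian finite simple group and to every symmetric group of degree at least $3$. In particular all non-abelian finite simple groups have non-perfect localizations.
\end{example}

\begin{proof}
Each of these groups has a unique minimal normal subgroup, and it is not central.
\end{proof}

\begin{example}\label{ex-quaternion}
For $k\ge4$ the group $Q_{2^k}$ has closed embeddings into non-nilpotent groups of every infinite cardinality. For every prime $p$ the same is true of some finite $p$-group of class $3$.
\end{example}

\begin{proof}
A proper quotient of $Q_{2^k}$ either has order at most $2$ or has more than one involution. The group $Q_{2^k}$ has only one involution. So its non-injective endomorphisms kill the commutator subgroup, which has order $2^{k-2}\ge4$, while the center has order $2$. Thus Property P holds. The group $Q_{16}$ has class $3$. For odd $p$, the group of order $p^6$ and class $3$ in \cite[Section 2]{ik} is shown there to have only endomorphisms which are bijective or kill the commutator subgroup. So it has Property P as well.
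\end{proof}

Class $3$ is the least possible. In a nontrivial group of class at most $2$, the maps $t\mapsto[t,x]$ are non-injective endomorphisms whose common kernel is the center, so Property P fails. The last example shows that class at least $3$ is not sufficient, that ``retract'' cannot be weakened to ``quotient'' in (c), and that (b) cannot in general be achieved by embeddings.

\begin{example}\leavevmode
\begin{itemize}
\item[(i)] All localizations of dihedral $2$-groups are surjective.
\item[(ii)] All localizations of $S=\langle x,y\mid x^8=y^4=e,\ \cj yx=x^{-1}\rangle$ are surjective, although $S$ maps onto $Q_{16}$.
\item[(iii)] The group $Q_{16}\times D_8$ has localizations of every infinite cardinality, but all its closed embeddings are isomorphisms.
\end{itemize}
\end{example}

\begin{proof}
(i) A non-abelian quotient $T$ is again a dihedral $2$-group, and $T/Z(T)$ embeds in $T$. So no quotient has Property P.

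(ii) The quotients of class $3$ are $S$, $D_{16}$ and $Q_{16}$. The endomorphism $x\mapsto x^2$, $y\mapsto y$ of $S$ has the central kernel $\langle x^4\rangle$, so only $Q_{16}$ has Property P. Since $S$ embeds in $Q_{16}\times\mathbb Z/4$, the group $K(S,Q_{16})$ is trivial. If $Q_{16}$ were a retract of $S$, then $S$ would be $Q_{16}\times\mathbb Z/2$, which needs three generators.

(iii) Condition (c) holds with $T=Q_{16}$. If $U$ were an active subgroup, one of the two projections would be injective on $U$, and $U$ would have class at least $3$. So $U\cong Q_{16}$. But $Q_{16}$ maps onto $D_8$ with central kernel, so $U$ is not active. The claim follows from Lemma \ref{lem-necessary}.
\end{proof}

\end{document}
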